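\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}

\title{\bf The Instrumental Variable Model on Arbitrary State Spaces:\\ Characterization, Redundancy, and Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
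Song, Guo, Chan and Richardson described by linear inequalities the joint laws of potential outcomes that an instrumental variable model allows when instrument, treatment and outcome are all categorical. We remove all three restrictions. On arbitrary standard Borel spaces, inequalities of the same form are necessary and sufficient under each of their five models. No continuity, compactness or density is assumed, and the treatment may be discrete, continuous or mixed. When the inequalities fail, their largest violation, averaged over the instrument, equals the smallest fraction of outcomes that must be altered. We also determine every subfamily of the inequalities that implies the rest. A minimal one exists if and only if the outcome space is finite. We give a parallel characterization for continuous response curves, and show that no characterization treating the instrument arms separately exists for monotone curves. Finally, we construct finite-sample confidence intervals that converge to the sharp bounds.
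\end{abstract}

\section{Introduction}

This paper characterizes the joint laws of potential outcomes that are compatible with the data in an instrumental variable (IV) model whose variables take values in arbitrary standard Borel spaces.

Write $Z$ for the instrument, $X$ for the treatment and $Y$ for the outcome. An IV model combines an exclusion assumption, under which $Z$ acts on $Y$ only through $X$, with an independence assumption, under which $Z$ is unrelated to the other causes of $Y$. These assumptions rarely identify the law $P'$ of the potential outcomes $(Y(x))_x$. They confine it to a set, and this set determines the sharp bounds on every functional of $P'$.

\subsection{Motivating example: a dose recommendation trial}\label{sec:motiv}

Consider a trial that recommends a random dose $Z\in(0,1]$ and records a continuous outcome. Some subjects take nothing, some take exactly the recommended dose, and the others take an amount with a continuous distribution. Given $Z=z$, the treatment has a fixed atom at $0$, a moving atom at $z$, and a diffuse part.

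One cannot reach the categorical theory by grouping doses. The instrument can move the dose within a group, so the grouped treatment need not satisfy exclusion. There are also uncountably many instrument arms, and a single population of response curves must explain all of them. We obtain the identified set for this trial in Section~\ref{sec:example}.

\subsection{Contribution of the paper}

For categorical variables, \citet[Theorems 1 and 2]{song} showed that five IV models are characterized by one family of inequalities, and they found its non-redundant members. They listed continuous outcomes and instruments as an open problem. We extend both theorems to arbitrary outcomes and instruments, and also to arbitrary treatments.

Theorem~\ref{thm:main} gives the characterization, together with an exact formula for the distance to the model. The main difficulty is the diffuse part of the treatment. A response curve need not be continuous, so the relation between a curve and an observation lying on it need not be closed, as Strassen's coupling theorem requires. We handle this part by a different construction (Lemma~\ref{lem:plant}), which fits the data in almost every arm at once and leaves $P'$ unchanged.

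Theorem~\ref{thm:redundancy} gives a necessary and sufficient condition for a subfamily of the inequalities to imply all of them. Its proof uses two explicit constructions, and in the categorical case it gives a short proof of non-redundancy.

Theorem~\ref{thm:continuous} shows that the five models still agree if response curves are required to be continuous. Two further strengthenings of Theorem~\ref{thm:main} are false. One cannot in general fit every arm instead of almost every arm, and one cannot check the arms separately under an arbitrary shape restriction (Section~\ref{sec:counter}).

\subsection{Related prior work}

The results of \citet{song} extend those of \citet{balke} and \citet{rr} for binary treatment and outcome. \citet{kitagawa} allows a continuous outcome when the treatment and instrument are binary. \citet{bmm} allow finitely many treatments, with outcome and instrument in compact subsets of $\mathbb R$, and apply the theorem of \citet{artstein} under joint independence. In that setting our characterization amounts to reducing their inequalities to product sets. \citet{chesher} treat structural models in which the latent values consistent with an observation form a closed set. Theorem~\ref{thm:main} needs no such closedness, and it covers single-world and latent-variable independence. \citet{kaido} derive testable implications for possibly continuous responses and a finite instrument.

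For a treatment without conditional atoms, \citet{gunsilius} proved the conjecture of \citet{pearl} that every observed law is generated by some IV model. Bounds on average effects are accordingly regarded as vacuous in that case \citep{kilbertus}. Pearl's idea, which we also use, is that the outcome equation can read information hidden in a continuous treatment. Our construction must in addition produce a prescribed law for the whole process $(Y(x))_x$, and it must respect the atoms of the treatment.

Sufficient subfamilies of Artstein's inequalities are called core-determining classes \citep{galichon}. General criteria for the smallest such class are developed by \citet{luowang} and \citet{lpw}.

\subsection{Outline}

Section~\ref{sec:notation} defines the models and Section~\ref{sec:main} states the results. Section~\ref{sec:suff} proves sufficiency and Section~\ref{sec:red} treats redundancy. Section~\ref{sec:inf} concerns inference, Section~\ref{sec:example} returns to the trial, and Section~\ref{sec:disc} concludes. The Supplement contains the proof of necessity, the proof for continuous curves, and the counterexamples.

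\section{Notation, assumptions, and models}\label{sec:notation}

The variables $Z,X,Y$ take values in standard Borel spaces $\cZ,\cX,\cY$, where $\cX$ and $\cY$ have at least two points. All other spaces, including the underlying probability space $(\Omega,\PP)$, are standard Borel too. We write $P$ for the law of $(Z,X,Y)$, $\rho$ for the law of $Z$, and $P_z$ for the conditional law of $(X,Y)$ given $Z=z$. ``Almost every $z$'' refers to $\rho$.

The law of a family of random variables means its finite-dimensional distributions. A \emph{counterfactual law} $P'$ is the law of a measurable process, that is, of $(e(x,T))_{x\in\cX}$ for a random element $T$ and a $\cY$-valued Borel map $e$.

\subsection{Assumptions}

Potential outcomes $Y(x,z)$, and potential treatments $X(z)$ where they are used, are jointly Borel in their indices and $\omega\in\Omega$. Consistency means $Y=Y(X,Z)$ and $X=X(Z)$. We set $Y(x)=Y(x,Z)$. Given a latent variable $U$, we write $\PP_z$, $\PP_u$ and $\PP_{u,x,z}$ for regular conditional probabilities given $Z$, $U$ and $(U,X,Z)$.

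\begin{assumption}[Exclusion]\leavevmode
\begin{description}
\item[(A1-1)] Individual-level: almost surely, $Y(x,z)=Y(x,\tilde z)$ for all $x,z,\tilde z$.
\item[(A1-2)] Joint stochastic: the law of $(Y(x,z))_x$ does not depend on $z$.
\item[(A1-3)] Latent stochastic: for almost every $u$ and all $x$, the law of $Y(x,z)$ under $\PP_u$ does not depend on $z$.
\end{description}
\end{assumption}

\begin{assumption}[Independence]\leavevmode
\begin{description}
\item[(A2-1)] Random assignment: for almost every $z'$, the family $(Y(x,z),X(z))_{x,z}$ has the same law under $\PP_{z'}$ as under $\PP$.
\item[(A2-2)] Joint: the same holds for the family $(Y(x,z))_{x,z}$.
\item[(A2-3)] Single-world: for almost every $z'$, each pair $(X(z),Y(x,z))$ has the same law under $\PP_{z'}$ as under $\PP$.
\item[(A2-4)] Latent-variable: $U\ind Z$, and for almost every $(u,x',z')$, each $Y(x,z)$ has the same law under $\PP_{u,x',z'}$ as under $\PP_u$.
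\end{description}
\end{assumption}

In each assumption the exceptional null set is common to all indices $x,z$. This is automatic when $\cX$ and $\cZ$ are countable, so in the categorical case these are the assumptions of \citet{song}. Example~\ref{ex:null} shows why the convention is needed in general. Their five models are
\begin{center}
\begin{tabular}{lccccc}
\hline
& $\cM_1$ & $\cM_2$ & $\cM_3$ & $\cM_4$ & $\cM_5$\\ \hline
Exclusion & A1-1 & A1-1 & A1-2 & A1-1 & A1-3\\
Independence & A2-1 & A2-2 & A2-2 & A2-3 & A2-4\\ \hline
\end{tabular}
\end{center}
We add the \emph{structural model} $\cM_0$, in which
\[
X(z)=f(z,U),\qquad Y(x,z)=g(x,U),\qquad U\ind Z
\]
for Borel maps $f,g$. Directly from the definitions,
\begin{equation}\label{eq:nest}
\cM_0\subseteq\cM_1\subseteq\cM_2\subseteq\cM_3,\qquad \cM_1\subseteq\cM_4,\qquad \cM_0\subseteq\cM_5 .
\end{equation}
A pair $(P',P)$ is \emph{compatible} with $\cM_i$ if some member of $\cM_i$ has $(Y(x))_x\sim P'$ and $(Z,X,Y)\sim P$.

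\section{Main results}\label{sec:main}

A \emph{box} is a Borel set $V\subseteq\cX\times\cY$ whose \emph{sides} $V_x=\{y:(x,y)\in V\}$ are all non-empty, and equal $\cY$ for all but finitely many $x$. It \emph{constrains} the levels $x$ with $V_x\ne\cY$. Put
\[
P'[V]=P'\bigl(Y(x)\in V_x\text{ for all }x\bigr),\qquad
\Delta(z)=\sup_{V\text{ a box}}\bigl\{P'[V]-P_z(V)\bigr\}.
\]
The trivial box $\cX\times\cY$ shows that $\Delta\ge0$.

\begin{theorem}\label{thm:main}
Let $P'$ be a counterfactual law and $P$ a law on $\cZ\times\cX\times\cY$.
\begin{enumerate}
\item[(a)] For each $i=0,\dots,5$, the pair $(P',P)$ is compatible with $\cM_i$ if and only if, for almost every $z$,
\begin{equation}\label{eq:box}
P'[V]\le P_z(V)\quad\text{for every box }V.
\end{equation}
\item[(b)] The function $\Delta$ is Borel. Over all random elements $(Z,X,Y,U)$ and Borel maps $g$ with $(Z,X,Y)\sim P$, $U\ind Z$ and $(g(x,U))_x\sim P'$,
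\[
\min\ \PP\bigl(Y\ne g(X,U)\bigr)=\int\Delta\,d\rho ,
\]
and the minimum is attained.
\end{enumerate}
\end{theorem}

Written out, \eqref{eq:box} says that for all distinct $x_1,\dots,x_k$ and all non-empty Borel $V_1,\dots,V_k\subseteq\cY$,
\[
P'\bigl(Y(x_1)\in V_1,\dots,Y(x_k)\in V_k\bigr)\le 1-\sum_{i=1}^kP(X=x_i,\ Y\notin V_i\mid Z=z).
\]
For finite spaces, part (a) is Theorem 1 of \citet{song}. A constraint at a level $x$ with $P_z(X=x)=0$ can only lower the left side, and leaves the right side unchanged. In arm $z$ it therefore suffices to check boxes that constrain atoms of the treatment. These atoms may depend on $z$, so the order of the quantifiers in (a) matters.

\begin{corollary}
If $P_z(X\in\cdot)$ is atomless for almost every $z$, then $(P',P)$ is compatible with each model for every counterfactual law $P'$.
\end{corollary}

We next ask which inequalities are needed. A family $\cF$ of boxes is \emph{determining} if, for every counterfactual law $P'$ and every law $\nu$ on $\cX\times\cY$, the inequalities $P'[W]\le\nu(W)$ for $W\in\cF$ imply the same inequality for every box. A box is \emph{essential} if it constrains at least two levels, or if its complement is a single point. These are the two conditions in Theorem 2 of \citet{song}. For a counterfactual law $\Lambda$, define the pseudometric
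\[
d_\Lambda(V,W)=\Lambda\bigl(Y(x)\in V_x\triangle W_x\text{ for some }x\bigr).
\]

\begin{theorem}\label{thm:redundancy}
A family $\cF$ is determining if and only if $\inf_{W\in\cF}d_\Lambda(V,W)=0$ for every essential box $V$ and every counterfactual law $\Lambda$.
\end{theorem}

\begin{corollary}\label{cor:minimal}
Let $\cX$ be arbitrary.
\begin{enumerate}
\item[(a)] If $\cY$ is finite, a family is determining if and only if it contains every essential box.
\item[(b)] If $\cY$ is infinite, a determining family remains determining after any one member is deleted. Hence there is no minimal determining family.
\item[(c)] The boxes with sides in an algebra generating the Borel sets of $\cY$ form a determining family.
\item[(d)] If $\cY$ is infinite, the sides used by a determining family shatter every finite subset of $\cY$.
\end{enumerate}
\end{corollary}

For a real outcome, finite unions of intervals therefore suffice as sides, whereas unions of at most $N$ intervals do not suffice for any $N$. In particular, it is not enough to compare distribution functions.

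Theorem~\ref{thm:main} places no restriction on the curves $x\mapsto Y(x,z)$. If they must be continuous, closed sets take the place of boxes.

\begin{theorem}\label{thm:continuous}
Let $\cX$ be compact metric, $\cY$ Polish, and $P'$ a Borel law on $C(\cX,\cY)$. For each $i=0,\dots,5$, the pair $(P',P)$ arises from a member of $\cM_i$ with continuous curves if and only if, for almost every $z$,
\[
P'[V]\le P_z(V)\quad\text{for every closed }V\subseteq\cX\times\cY .
\]
\end{theorem}

For $\cM_0$ this is a selection theorem of the kind used by \citet{chesher}. The additional content is that the weaker models, including $\cM_4$ and $\cM_5$, imply the same inequalities.

\section{Coupling, planting and proof of sufficiency}\label{sec:suff}

We fit the atoms of the treatment by a coupling, as \citet{song} do in the categorical case. We then fit the diffuse part by changing each response curve on a random set that almost surely misses any given level.

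Three standard results are used. The Lusin--Novikov theorem says that a Borel subset of a product with countable sections is a countable disjoint union of graphs of Borel maps on Borel domains \citep[Theorem 18.10]{kechris}. The randomization lemma says that a probability kernel can be realized as a Borel function of its argument and a uniform variable \citep[Lemma 3.22]{kallenberg}. The third is the following.

\begin{theorem}[{\citealp[Theorem 11]{strassen}}]\label{thm:strassen}
Let $P_\cA,P_\cB$ be laws on Polish spaces $\cA,\cB$, let $\cR\subseteq\cA\times\cB$ be closed and non-empty, and let $\varepsilon\ge0$. Suppose that $P_\cA(A)\le P_\cB(B)+\varepsilon$ whenever $A,B$ are Borel and $B$ contains every point related by $\cR$ to a point of $A$. Then some coupling of $P_\cA$ and $P_\cB$ gives $\cR$ mass at least $1-\varepsilon$.
\end{theorem}

\subsection{The atoms of the treatment}

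Let $P'$ be the law of $(e(x,T))_x$. The set $\{(z,x):P_z(X=x)>0\}$ is Borel with countable sections. Write it as the disjoint union of the graphs of Borel maps $a_j:\cZ_j\to\cX$, $j\ge1$, and extend each $a_j$ to $\cZ$ by a constant. Let $J(z,x)=j$ if $z\in\cZ_j$ and $x=a_j(z)$, and let $J(z,x)=0$ if there is no such $j$. We abbreviate $J(Z,X)$ to $J$.

In the supremum defining $\Delta(z)$ it suffices to constrain atoms. By approximation in measure, the sides may be taken from a countable generating algebra $\mathcal G$; allowing empty sides only adds non-positive terms. Thus $\Delta(z)$ is the supremum, over $m$ and $G_1,\dots,G_m\in\mathcal G$, of
\[
\PP\bigl(e(a_j(z),T)\in G_j\text{ for all }j\le m\text{ with }z\in\cZ_j\bigr)-1+\sum_{j\le m}P_z(J=j,\ Y\notin G_j).
\]
Hence $\Delta$ is Borel. Put $\varepsilon=\int\Delta\,d\rho$.

\begin{lemma}\label{lem:atoms}
There is a coupling of $(Z,X,Y)\sim P$ with $T$ such that $T\ind Z$,
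\[
\PP\bigl(J\ge1,\ Y\ne e(X,T)\bigr)\le\varepsilon,
\]
and the measure $\PP(J=0,\ X\in\cdot\mid Z,T)$ is almost surely atomless.
\end{lemma}

\begin{proof}
Give $\cZ$ and $\cY$ Polish topologies that generate their Borel sets. On $\cA=\cZ\times\cY^{\mathbb N}$, let $P_\cA$ be the law of $(Z,(e(a_j(Z),T))_{j\ge1})$ with $Z$ and $T$ independent. On $\cB=\cZ\times\{0,1,\dots\}\times\cY$, let $P_\cB$ be the law of $(Z,J,Y)$ under $P$. The relation
\[
\cR=\bigl\{\bigl((z,(y_l)_l),(z',j,y)\bigr):\ z=z',\text{ and either }j=0\text{ or }y_j=y\bigr\}
\]
is closed.

Let $A,B$ be as in Theorem~\ref{thm:strassen}, and fix $z$ whose section $A_z$ is non-empty. Then $B_z\supseteq\{0\}\times\cY$, and $V_j=\{y:(j,y)\in B_z\}$ contains the $j$th projection of $A_z$. Let $V^m$ be the box with side $V_j$ at $a_j(z)$ for each $j\le m$ with $z\in\cZ_j$, and no other constraint. Then
\[
P_\cA(A_z\mid z)\le P'[V^m]\le P_z(V^m)+\Delta(z),\qquad P_z(V^m)\downarrow P_\cB(B_z\mid z).
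\]
So $P_\cA(A_z\mid z)\le P_\cB(B_z\mid z)+\Delta(z)$, which also holds if $A_z$ is empty. Integration gives $P_\cA(A)\le P_\cB(B)+\varepsilon$. Hence some coupling gives $\cR$ mass at least $1-\varepsilon$.

Keep the restriction of this coupling to $\cR$. The remaining parts of $P_\cA$ and $P_\cB$ have the same $\cZ$-marginal, so we may couple them conditionally independently given a common $z$. We obtain variables $(Z,(Y_j)_j,J,Y)$ with $\PP(J\ge1,Y\ne Y_J)\le\varepsilon$. Draw $T$ from its conditional law given $(Z,(Y_j)_j)$, computed in the construction of $P_\cA$. Then $T\ind Z$ and $Y_j=e(a_j(Z),T)$ almost surely.

On $\{J\ge1\}$ put $X=a_J(Z)$. On $\{J=0\}$ discard $Y$ and draw $(X,Y)$ from $P(\cdot\mid Z,J=0)$ using fresh randomness. Then $(Z,X,Y)\sim P$. The last claim holds because $P_z(J=0,X\in\cdot)$ is atomless.
\end{proof}

\subsection{The diffuse part of the treatment}

The next lemma produces a random partial function whose graph passes through the observation. It is independent of a given variable $W$, and it is almost surely undefined at each fixed level.

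\begin{lemma}[Planting]\label{lem:plant}
Let $(W,X,Y)$ be random elements and $D$ an event such that $\PP(D,\ X\in\cdot\mid W)$ is almost surely atomless. On an extension of the probability space there are a random element $\xi\ind W$ of a space $\Xi$, a Borel set $S\subseteq\cX\times\Xi$ and a Borel map $h:S\to\cY$ such that
\begin{enumerate}
\item[(i)] $\PP((x,\xi)\in S)=0$ for every $x\in\cX$;
\item[(ii)] almost surely on $D$, $(X,\xi)\in S$ and $Y=h(X,\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\cX$ and $\cY$ with Borel subsets of $\{0,1\}^{\mathbb N}$, and write $x|n$ for the first $n$ digits of $x$. We construct integers $n_k$ and random tables $\xi_k:\{0,1\}^{n_k}\to\{0,1\}^k$, $k\ge1$, with two properties. First, $\xi_k$ is uniform over all such tables and independent of $W_k=(W,\xi_1,\dots,\xi_{k-1})$. Second,
\begin{equation}\label{eq:fail}
\PP\bigl(D,\ \xi_k(X|n_k)\ne Y|k\bigr)\le2^{-k}.
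\end{equation}

Suppose that $\xi_1,\dots,\xi_{k-1}$ have been constructed. They take finitely many values, so $\PP(D,X\in\cdot\mid W_k)$ is still almost surely atomless. For $s\in\{0,1\}^n$ and $t\in\{0,1\}^k$ put
\[
q_w(s,t)=\PP(D,\ X|n=s,\ Y|k=t\mid W_k=w),\qquad q_w(s)=\sum_tq_w(s,t).
\]
As $n\to\infty$, the sum $\sum_sq_w(s)^2$ decreases to the mass of the diagonal under the square of an atomless measure, which is zero. By dominated convergence we can choose $n=n_k$ with
\begin{equation}\label{eq:collision}
\EE\Bigl(2^k\sum_sq_{W_k}(s)^2\Bigr)^{1/2}\le2^{-k}.
\end{equation}

Draw a uniform table independently of everything so far. On $D$, overwrite its entry at $X|n$ by $Y|k$. Call the result $\zeta$. Given $W_k=w$, the density of $\zeta$ with respect to the uniform law on tables is
\[
L_w(\tau)=1+\sum_s\bigl\{2^kq_w(s,\tau(s))-q_w(s)\bigr\}.
\]
We apply the second-moment bound familiar from minimax testing \citep{ingster}. For uniform $\tau$ the summands are independent and centered, and the one indexed by $s$ has variance at most $2^k\sum_tq_w(s,t)^2\le2^kq_w(s)^2$. So the total variation distance between the conditional law of $\zeta$ and the uniform law is at most $(2^k\sum_sq_w(s)^2)^{1/2}$.

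Now make the table exactly uniform by a maximal coupling. With probability $\min\{1,1/L_{W_k}(\zeta)\}$ set $\xi_k=\zeta$. Otherwise draw $\xi_k$ with probabilities proportional to $(1-L_{W_k})_+$. Given $W_k$, the table $\xi_k$ is uniform, and it differs from $\zeta$ with probability equal to the distance just bounded. Thus \eqref{eq:collision} gives \eqref{eq:fail}, completing the induction.

The sequence $\xi=(\xi_k)_k$ has independent uniform components and is independent of $W$. Let $S$ be the set of $(x,\xi)$ for which there is $y\in\cY$ with
\[
\xi_k(x|n_k)=y|k\quad\text{for all large }k,
\]
and let $h(x,\xi)$ be this unique $y$. Membership in $S$ means that from some $k$ on each word $\xi_{k+1}(x|n_{k+1})$ extends $\xi_k(x|n_k)$, and that the limit of these words lies in $\cY$. Hence $S$ and $h$ are Borel. For fixed $x$ the words are independent and uniform, so the $(k+1)$th extends the $k$th with probability $2^{-k}$. This proves (i). Property (ii) follows from \eqref{eq:fail} and the Borel--Cantelli lemma.
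\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Necessity in (a) is proved in Section~\ref{sec:nec}.

For (b), take the coupling of Lemma~\ref{lem:atoms} and apply Lemma~\ref{lem:plant} with $W=(Z,T)$ and $D=\{J=0\}$. Since $T\ind Z$ and $\xi\ind(Z,T)$, the variable $U=(T,\xi)$ is independent of $Z$. Define
\[
g(x,U)=\begin{cases}h(x,\xi),&(x,\xi)\in S,\\ e(x,T),&\text{otherwise.}\end{cases}
\]
By (i), $g(x,U)=e(x,T)$ almost surely for each $x$, so $(g(x,U))_x\sim P'$. By (ii), $Y=g(X,U)$ almost surely on $\{J=0\}$. Since $\xi\ind Z$, property (i) and Fubini's theorem give $\PP((a_j(Z),\xi)\in S)=0$ for every $j$. Therefore $g(X,U)=e(X,T)$ almost surely on $\{J\ge1\}$, and $\PP(Y\ne g(X,U))\le\varepsilon$.

Conversely, take any $(Z,X,Y,U)$ and $g$ as in (b). For almost every $z$, the variable $U$ has its unconditional law under $\PP_z$. For such $z$ and every box $V$,
\[
P'[V]\le\PP_z\bigl((X,g(X,U))\in V\bigr)\le P_z(V)+\PP_z\bigl(Y\ne g(X,U)\bigr).
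\]
Taking the supremum over $V$ and integrating gives $\varepsilon\le\PP(Y\ne g(X,U))$. This proves (b).

Finally, suppose that \eqref{eq:box} holds for almost every $z$. Then $\varepsilon=0$, so $Y=g(X,U)$ almost surely in our construction. By the randomization lemma there is a Borel map $f$ such that $(Z,U,f(Z,U,\vartheta))$ has the law of $(Z,U,X)$, where $\vartheta$ is uniform and independent of $(Z,U)$. With latent variable $(U,\vartheta)$, the maps $f,g$ define a member of $\cM_0$ that yields $(P',P)$. By \eqref{eq:nest} it belongs to every model.\qed

\section{Which inequalities are redundant}\label{sec:red}

Give the set of boxes the topology generated by the pseudometrics $d_\Lambda$. Mixtures of counterfactual laws are counterfactual laws, and $d_\Lambda$ is linear in $\Lambda$, so the balls of these pseudometrics form a base. Deterministic constant processes show that the topology is Hausdorff. Theorem~\ref{thm:redundancy} thus says that $\cF$ is determining exactly when its closure contains the essential boxes.

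\begin{lemma}\label{lem:top}
(a) For any $P'$ and $\nu$, the boxes $V$ with $P'[V]\le\nu(V)$ form a closed set. (b) If $\cY$ is infinite, every non-trivial box is a limit of essential boxes different from it.
\end{lemma}

\begin{proof}
(a) Let $\Lambda$ be the equal mixture of $P'$ and the law of the constant process $Y(x)\equiv Y$, where $(X,Y)\sim\nu$. Then $|P'[V]-P'[W]|+|\nu(V)-\nu(W)|\le2d_\Lambda(V,W)$.

(b) Let $V$ constrain $x_1$. Take $x_2\ne x_1$ and distinct points $y_n\in\cY$. For large $n$, the set $V^n=V\triangle\{(x_2,y_n)\}$ is a box constraining $x_1$ and $x_2$. For every $\Lambda$ we have $d_\Lambda(V,V^n)=\Lambda(Y(x_2)=y_n)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:redundancy}]
Suppose that the closure of $\cF$ contains the essential boxes, and that $(P',\nu)$ satisfies the inequalities in $\cF$. By Lemma~\ref{lem:top} it satisfies all essential inequalities, and all inequalities if $\cY$ is infinite. If $\cY$ is finite, each remaining non-trivial inequality reads $\nu(X=x,Y\in B)\le P'(Y(x)\in B)$. This is the sum of the essential inequalities for the points of $\{x\}\times B$.

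For the converse, suppose that $V$ is essential and that $d_\Lambda(V,W)>2\delta$ for all $W\in\cF$, where $0<\delta<1$. Let $x_1,\dots,x_k$ be the levels constrained by $V$. If there is only one, add a second level, so that $k\ge2$. Write $V_i,W_i$ for the sides at $x_i$, and $\lambda_i$ for the law of $Y(x_i)$ under $\Lambda$. Put
\[
\ell(W)=\sum_{i=1}^k\lambda_i(V_i\triangle W_i),\qquad r(W)=\Lambda\bigl(Y(x)\in W_x\text{ for all }x\notin\{x_1,\dots,x_k\}\bigr).
\]
Since $d_\Lambda(V,W)\le\ell(W)+1-r(W)$, every $W\in\cF$ has $\ell(W)>\delta$ or $r(W)<1-\delta$.

We will find laws $\mu$ on $\cY^k$ and $\nu$ on $\cX\times\cY$ such that, with $\mu[W]=\mu(W_1\times\dots\times W_k)$,
\begin{enumerate}
\item[(I)] $\mu[V]>\nu(V)$;
\item[(II)] $(1-\delta)\mu[W]\le\nu(W)$ for every box $W$;
\item[(III)] $\mu[W]\le\nu(W)$ whenever $\ell(W)>\delta$.
\end{enumerate}
This is enough. Form $P'$ from a process with law $\Lambda$ by replacing its values at $x_1,\dots,x_k$ with an independent draw from $\mu$. Then $P'[W]=r(W)\mu[W]\le\nu(W)$ for all $W\in\cF$, whereas $P'[V]=\mu[V]>\nu(V)$.

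Let $\eta=\delta/(4k)$. Let $\alpha_i$ be $\lambda_i$ conditioned on $V_i$, and if $V_i\ne\cY$ let $\beta_i$ be $\lambda_i$ conditioned on $\cY\setminus V_i$. If a conditioning set is null, use any point mass in it. For a box $W$ put $u=k^{-1}\sum_i\alpha_i(W_i)$. The inequality of arithmetic and geometric means gives $\prod_i\alpha_i(W_i)\le u^k\le u^2$.

\emph{Case 1: $V$ constrains all $k$ levels.} Put $v=k^{-1}\sum_i\beta_i(W_i)$ and
\[
\mu=\bigl(\tfrac12+\eta\bigr)\bigotimes_i\alpha_i+\bigl(\tfrac12-\eta\bigr)\bigotimes_i\beta_i,\qquad
\nu=\frac1{2k}\sum_i\delta_{x_i}\otimes(\alpha_i+\beta_i).
\]
Then $\mu[V]=\frac12+\eta$ and $\nu(V)=\frac12$, which is (I). In general,
\[
\nu(W)=\tfrac12(u+v),\qquad \mu[W]\le\bigl(\tfrac12+\eta\bigr)u^2+\bigl(\tfrac12-\eta\bigr)v^2\le(1+2\eta)\nu(W).
\]
This gives (II), and also
\[
\nu(W)-\mu[W]\ge\tfrac12\{u(1-u)+v(1-v)\}-\eta(u^2-v^2).
\]
The right side is non-negative if $u\le v$. If $u>v$, it is at least $(u-v)\{\frac12(1-u+v)-2\eta\}$, because $u\ge u-v$ and $1-v\ge u-v$. When $\ell(W)>\delta$,
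\[
1-u+v=\frac1k\sum_i\{\alpha_i(V_i\setminus W_i)+\beta_i(W_i\setminus V_i)\}\ge\frac{\ell(W)}k>4\eta ,
\]
and (III) follows.

\emph{Case 2: $k=2$, $V_1=\cY\setminus\{y_0\}$ and $V_2=\cY$.} Put
\[
\mu=\alpha_1\otimes\alpha_2,\qquad \nu=\frac{1-\eta}2\sum_{i=1}^2\delta_{x_i}\otimes\alpha_i+\eta\,\delta_{(x_1,y_0)}.
\]
Then $\mu[V]=1>1-\eta=\nu(V)$. In general $\mu[W]\le u^2$ and $\nu(W)=(1-\eta)u+\eta\one\{y_0\in W_1\}$, which gives (II). If $y_0\in W_1$, then $\nu(W)\ge u\ge\mu[W]$. Otherwise $\ell(W)\le2(1-u)$, so $\ell(W)>\delta$ forces $u\le1-\eta$ and hence $u^2\le\nu(W)$. This proves (III).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minimal}]
(a) If $\Lambda$ is the law of a constant process with a uniform value in $\cY$, distinct boxes are at distance at least $1/|\cY|$.

(b) Deleting $W$ from $\cF$ can remove only $W$ from its closure. If $W$ is essential, it remains in the closure by Lemma~\ref{lem:top}(b).

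(c) Approximate each side $V_x\ne\cY$ by members of the algebra, in the measure $\Lambda(Y(x)\in\cdot)+\delta_y$ for some $y\in V_x$. The point mass makes close approximants non-empty.

(d) Let $G\subseteq F\subset\cY$ with $F$ finite and non-empty, and let $y_0\notin F$. Let $V$ constrain two levels $x_1,x_2$, with side $G\cup\{y_0\}$ at each. Let $\Lambda$ be the law of a constant process with a uniform value in $F$. Any $W\in\cF$ with $d_\Lambda(V,W)<1/|F|$ has $W_{x_1}\cap F=G$.
\end{proof}

\section{Statistical inference on the bounds}\label{sec:inf}

Let $\cY$ be compact metric, and suppose that a known countable set $\cX_0\subseteq\cX$ contains the atoms of the treatment in almost every arm. This covers discrete treatments and doses with a point mass at zero. The instrument is arbitrary. Let $I(P)$ be the set of laws $\mu$ of $(Y(x))_{x\in\cX_0}$ that arise from counterfactual laws compatible with $P$.

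Following \citet{andrews}, we integrate the conditional inequalities over sets of instrument values. List all pairs $(C_j,V^j)$, $j\ge1$, repeating them if there are finitely many, of the following kind. The set $C_j$ belongs to a fixed countable generating algebra of $\cZ$. The box $V^j$ constrains only levels in $\cX_0$, and its sides are finite unions of sets from a fixed countable base of $\cY$. Given the empirical law $\hat P$ of $n$ independent observations and $\alpha\in(0,1)$, put $t_n=\{2\log(4n^3/\alpha)/n\}^{1/2}$ and
\[
I_n=\bigl\{\mu:\ \mu[V^j]\,\hat P(Z\in C_j)\le\hat P\bigl(Z\in C_j,\ (X,Y)\in V^j\bigr)+t_n\text{ for all }j\le n\bigr\}.
\]
The constraints involve only the masses that $\mu$ gives to the cells of a finite partition. Optimizing a linear functional over $I_n$ therefore reduces to a finite linear program.

\begin{proposition}
With probability at least $1-\alpha$, $I(P)\subseteq I_n$. If $I(P)\ne\emptyset$, then almost surely, for every continuous $\psi:\cY^{\cX_0}\to\mathbb R$, the infimum and supremum of $\int\psi\,d\mu$ over $I_n$ converge to those over $I(P)$. If $I(P)=\emptyset$, then almost surely $I_n$ is eventually empty.
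\end{proposition}

\begin{proof}
By Hoeffding's inequality, the $2n$ empirical probabilities defining $I_n$ are all within $t_n/2$ of their means, except on an event of probability at most $\alpha/n^2$. Off this event, Theorem~\ref{thm:main} gives $I(P)\subseteq I_n$. By the Borel--Cantelli lemma, almost surely these events occur only finitely often. Fix such a sample sequence.

Suppose that $\mu_n\in I_n$ converges weakly to $\mu$ along a subsequence. The sides of $V^j$ are open, so $\mu[V^j]\le\liminf\mu_n[V^j]$. Hence $\mu[V^j]\rho(C_j)\le\int_{C_j}P_z(V^j)\,\rho(dz)$ for all $j$. By a monotone class argument, for almost every $z$ we have $\mu[V^j]\le P_z(V^j)$ for all $j$.

Extend the process by a constant outside $\cX_0$. By outer regularity, every box constraining only levels in $\cX_0$ is in the closure of the $V^j$. Lemma~\ref{lem:top}(a) gives its inequality, and constraints outside $\cX_0$ need not be checked. So $\mu\in I(P)$ by Theorem~\ref{thm:main}. Both asymptotic claims now follow from weak compactness of the set of laws on $\cY^{\cX_0}$.
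\end{proof}

The curves constructed in Section~\ref{sec:suff} are irregular, and by Theorem~\ref{thm:continuous} continuity imposes further inequalities. The next result, in the spirit of \citet{bahadur}, shows that a confidence set with finite-sample validity cannot use continuity alone to exclude a value allowed by Theorem~\ref{thm:main}.

\begin{proposition}
Let $\cX$ be Polish and $\cY=[0,1]$, and let $\theta(P')$ depend only on the law of $(Y(x_1),\dots,Y(x_k))$. Suppose that a confidence set $\Theta_n$, based on $n$ independent observations, covers $\theta$ with probability at least $1-\alpha$ under every member of $\cM_0$ with continuous curves. Then $P^n(\theta(P')\in\Theta_n)\ge1-\alpha$ for every pair $(P',P)$ satisfying \eqref{eq:box} for almost every $z$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main}, realize $(P',P)$ in $\cM_0$, with $U$ in a Polish space. Let $m$ be the sum of the laws of $(X,U),(x_1,U),\dots,(x_k,U)$, and let $\gamma>0$. By the theorems of Lusin and Tietze, there is a continuous $[0,1]$-valued $g_1$ with $m(g_1\ne g)<\gamma$. Take a continuous partition of unity $\chi_1,\dots,\chi_k$ on $\cX$ with $\chi_i(x_i)=1$. Set $g_2(\cdot,u)=g_1(\cdot,u)$ if $g_1(x_i,u)=g(x_i,u)$ for all $i$, and $g_2(x,u)=\sum_i\chi_i(x)g(x_i,u)$ otherwise.

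Replacing $g$ by $g_2$ gives continuous curves and leaves $\theta$ unchanged. It changes $P$ by at most $\gamma$ in total variation. So the coverage under $P$ is at least $1-\alpha-n\gamma$, and $\gamma$ is arbitrary.
\end{proof}

\section{Motivating example revisited}\label{sec:example}

In the trial of Section~\ref{sec:motiv}, let $\cX=\cY=[0,1]$. Put $m_z=P_z(X=0,Y\in\cdot)$ and $\kappa_z=P_z(X=z,Y\in\cdot)$. Taking complements in Theorem~\ref{thm:main}, we find that $P'$ is compatible with $P$ if and only if, for almost every $z$,
\begin{equation}\label{eq:trial}
m_z(A)+\kappa_z(B)\le P'\bigl(Y(0)\in A\text{ or }Y(z)\in B\bigr)\quad\text{for all Borel }A,B.
\end{equation}

Suppose that some $P'$ is compatible. Let $m$ be the least measure with $m\ge m_z$ for almost every $z$, the analogue of the envelope of \citet{kitagawa}. It exists because the finite measures with this property include the law of $Y(0)$ and are closed under countable infima, so one of them has least total mass. Put
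\[
c=1-m([0,1]),\qquad \theta_0=\EE\bigl[Y\one\{X=Z\}\bigr]-\int y\,m(dy).
\]
Consider the average effect of enforcing the recommendations, $\theta=\int\EE_{P'}[Y(z)-Y(0)]\,\rho(dz)$. Under each model its identified set is
\[
\bigl[\theta_0-c,\ \theta_0+P(X\ne Z)\bigr].
\]

The bounds are valid because, by \eqref{eq:trial}, the law of $Y(0)$ is at least $m$ and the law of $Y(z)$ is at least $\kappa_z$. For sharpness, take $a,b\in[0,1]$ and let $Y(0)$ have law $\mu_0=m+c\,\delta_a$. For almost every $z$, give $(Y(0),Y(z))$ the law
\[
m_z\otimes\delta_b+(\mu_0-m_z)\otimes\frac{\kappa_z+P_z(X\notin\{0,z\})\,\delta_b}{P_z(X\ne0)},
\]
omitting the second term if its denominator vanishes. Each of these laws has first marginal $\mu_0$, so the randomization lemma combines them into a measurable process. The first term gives mass $m_z(A)$ to $\{Y(0)\in A\}$, and the second gives mass at least $\kappa_z(B)$ to $\{Y(z)\in B\}$. Thus \eqref{eq:trial} holds. The resulting value $\theta=\theta_0+bP(X\ne Z)-ac$ ranges over the whole interval.

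\section{Conclusion and discussion}\label{sec:disc}

The characterization of the categorical IV model, and the equivalence of its five formulations, hold on all standard Borel spaces. The data constrain the counterfactual law only through the conditional atoms of the treatment. A minimal list of inequalities exists exactly when the outcome space is finite.

Shape restrictions behave differently. Under continuity the arms can still be checked separately, while under monotonicity they cannot (Example~\ref{ex:monotone}). We do not have an exact characterization for monotone curves. The confidence regions of Section~\ref{sec:inf} are conservative, and we have not studied their rate of convergence.

\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theexample}{S\arabic{example}}
\begin{center}{\Large\bfseries Supplementary Materials}\end{center}

\section{Proof of necessity for Theorem~\ref{thm:main}}\label{sec:nec}

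By \eqref{eq:nest} it suffices to treat $\cM_3$, $\cM_4$ and $\cM_5$. The arguments adapt those of \citet{song}. In each case the null set of instrument values is fixed before the box is chosen. We discard at the outset the null set of $z$ for which $\PP_z(Z=z)<1$ or $(X,Y)$ does not have law $P_z$ under $\PP_z$.

\paragraph{Model $\cM_3$.} Let $\Lambda$ be the common law in (A1-2). For almost every $z$, the process $(Y(x))_x$ equals $(Y(x,z))_x$ under $\PP_z$, and so has law $\Lambda$ by (A2-2). Integrating over $z$ gives $P'=\Lambda$. For these $z$ and every box $V$,
\[
P'[V]=\PP_z\bigl(Y(x)\in V_x\text{ for all }x\bigr)\le\PP_z\bigl(Y(X)\in V_X\bigr)=P_z(V).
\]

\paragraph{Model $\cM_4$.} Fix $z$ such that (A2-3) holds at $z'=z$, and let $V$ constrain $x_1,\dots,x_k$. By consistency, (A2-3) and (A1-1),
\begin{align*}
P_z(X=x_i,\ Y\notin V_{x_i})&=\PP_z\bigl(X(z)=x_i,\ Y(x_i,z)\notin V_{x_i}\bigr)\\
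&=\PP\bigl(X(z)=x_i,\ Y(x_i)\notin V_{x_i}\bigr).
\end{align*}
The $k$ events in the last line are disjoint from each other and from $\{Y(x)\in V_x\text{ for all }x\}$. Summing gives $1-P_z(V)\le1-P'[V]$.

\paragraph{Model $\cM_5$.} Fix $z_0$ and let $L(u,x,\cdot)$ be the law of $Y(x,z_0)$ under $\PP_u$. This is a probability kernel. By (A1-3) and (A2-4), for almost every $(u,x',z')$ and all $x$, the variable $Y(x)=Y(x,z')$ has law $L(u,x,\cdot)$ under $\PP_{u,x',z'}$. Averaging over $(x',z')$ shows that $Y(x)$ has law $L(U,x,\cdot)$ given $U$. Taking $x=x'$ shows that $Y$ has law $L(U,X,\cdot)$ given $(U,X,Z)$.

Hence for almost every $z$, under $\PP_z$, the variable $U$ has its unconditional law and $Y$ has law $L(U,X,\cdot)$ given $(U,X)$. For these $z$ and every box $V$,
\begin{align*}
P_z(V)=\EE_z\,L(U,X,V_X)&\ge\EE\min_xL(U,x,V_x)\\
&\ge\EE\,\PP\bigl(Y(x)\in V_x\text{ for all }x\mid U\bigr)=P'[V].
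\end{align*}
The minimum is measurable because all but finitely many of its terms equal one.\qed

\section{Proof of Theorem~\ref{thm:continuous}}

\paragraph{Necessity.} Take Borel maps $r_n:\cX\to\cX$ with finite range that move each point by at most $1/n$. Keep the potential outcomes, and replace $X$ by $X_n=r_n(X)$, $X(z)$ by $r_n(X(z))$, and $Y$ by $Y_n=Y(X_n)$. Each model is preserved by this operation. For (A2-4) this follows by averaging over $X$ given $(U,X_n,Z)$, and the other assumptions are immediate. By Theorem~\ref{thm:main}, outside one null set of $z$ the box inequalities hold for $(X_n,Y_n)$ for every $n$.

Fix such a $z$ and a closed set $V$. If a section of $V$ is empty, then $P'[V]=0$. Otherwise let $V^n$ be the box with sides $V_x$ on the range of $r_n$ and $\cY$ elsewhere. Then
\[
P'[V]\le P'[V^n]\le\PP_z\bigl((X_n,Y_n)\in V\bigr).
\]
The curves are continuous, so $(X_n,Y_n)\to(X,Y)$ pointwise. Since $V$ is closed, the upper limit of the right side is at most $P_z(V)$.

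\paragraph{Sufficiency.} Give $\cZ$ a Polish topology that generates its Borel sets. Take $\cA=\cZ\times C(\cX,\cY)$ with law $\rho\otimes P'$, and $\cB=\cZ\times\cX\times\cY$ with law $P$. Relate $(z,\varphi)$ to $(z',x,y)$ when $z=z'$ and $\varphi(x)=y$. This relation is closed.

Let $A,B$ be as in Theorem~\ref{thm:strassen}. If $K\subseteq A_z$ is compact, the union $V$ of the graphs of its members is a continuous image of $K\times\cX$. It is therefore closed, and it lies in $B_z$. For almost every $z$ and all such $K$, we get $P'(K)\le P'[V]\le P_z(B_z)$. Inner regularity and integration give $(\rho\otimes P')(A)\le P(B)$.

Theorem~\ref{thm:strassen} with $\varepsilon=0$ now gives a random curve $\Phi\sim P'$, independent of $Z$, with $Y=\Phi(X)$ almost surely. The randomization lemma supplies the treatment equation, as in Section~\ref{sec:suff}. This gives a member of $\cM_0$ with continuous curves.\qed

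\section{Limits of the characterization}\label{sec:counter}

\begin{example}[The null sets in the assumptions must be common]\label{ex:null}
Let $Z$ be uniform on $[0,1]$ and $\cX=\cY=\{0,1\}$. Let $Y(0)$ be a fair coin independent of $Z$. Put $Y(1)=Y(0)$ if $Z<1/2$ and $Y(1)=1-Y(0)$ otherwise, and let $Y(x,z)=Y(x)$. Set $X=1-Y(0)$ and $X(z)=X\one\{z=Z\}$. For each fixed $(x,z)$, the pair $(X(z),Y(x,z))$ equals $(0,Y(x))$ almost surely, and so is independent of $Z$. Yet $P'(Y(0)=Y(1)=0)=1/4$, while $P_z(Y=0)=0$ for $z\ge1/2$. Thus \eqref{eq:box} would not be necessary if the null set in (A2-3) could depend on $z$.
\end{example}

\begin{example}[One cannot always fit every arm]
Let $\cX=[0,1]$ and $\cY=\{0,1\}$, and let $\cZ$ be the standard Borel space of atomless laws on $[0,1]$. Put $P_z=z\otimes\delta_1$, and let $P'$ be the law of the zero process. Then \eqref{eq:box} holds for every $z$. Suppose that a structural model with counterfactual law $P'$ had $(f(z,U),g(f(z,U),U))\sim P_z$ for every $z$. We may take $U$ uniform on $[0,1]$. By Fubini's theorem, $\{g=0\}$ has planar measure one.

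\citet{eggleston} proved that a measurable subset of $[0,1]^2$ of positive measure contains a product $C\times A$, with $C$ non-empty and perfect and $A$ of positive measure. Take such a product inside $\{g=0\}$, and let $z$ be an atomless law on $C$. Then $g(f(z,U),U)=0$ almost surely on $\{U\in A\}$, contradicting $P_z(Y=1)=1$. So the model in Theorem~\ref{thm:main} must in general depend on $\rho$.
\end{example}

\begin{example}[Monotone curves couple the arms]\label{ex:monotone}
Let $\cX=[0,1]$ and $\cY=\cZ=\{0,1\}$, with $\rho$ uniform, and consider $\cM_0$ with non-decreasing curves. For uniform $T$, the processes $\one\{x\ge T\}$ and $\one\{x>T\}$ have the same law $P'$. Let $\nu_y$ be the law under which $X$ is uniform and $Y=y$. Taking $X=T$ with one process or the other shows that $P'$ is compatible with $(P_0,P_1)=(\nu_1,\nu_1)$ and with $(P_0,P_1)=(\nu_0,\nu_0)$.

It is not compatible with $(P_0,P_1)=(\nu_0,\nu_1)$. In any such model the threshold $t=\inf\{x:g(x,U)=1\}$, with $\inf\emptyset=1$, is uniform. The observed outcomes force $X(0)\le t\le X(1)$ almost surely. All three variables are uniform, so they coincide almost surely, and $g(t,U)$ would equal both $0$ and $1$. Hence no criterion that checks $(P',P_z)$ separately for each $z$ can characterize this model.
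\end{example}

\end{document}
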